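# The nonlinear Schrödinger equation on a strip with boundary forcing: critical local theory and global solutions below the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $iu_t+\Delta u+\lambda|u|^{p-2}u=0$ on $\mathbb R\times(0,1)$, with initial data in $H^s$, $0\le s\le1$, and Dirichlet data in the isotropic space $H^{(s+1)/2}$. We prove local well-posedness up to and including the scaling-critical power. For data of any size, we prove global well-posedness down to $L^2$ when $p\le3$, and for $s>1-\frac{2}{3(p-2)}$ for every defocusing power $p>3$. In particular, the defocusing cubic equation is globally well-posed for $2/3<s\le 1$.

## 1. Introduction

Let $\Omega=\mathbb R\times(0,1)$, $\lambda\in\mathbb R$ and $2<p<\infty$. Put $\alpha=p-2$ and $F(u)=\lambda|u|^\alpha u$. We consider
$$
iu_t+\Delta u+F(u)=0,\qquad u(0)=\varphi,\qquad (u|_{y=0},u|_{y=1})=h=(h_1,h_2). \tag{1.1}
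$$
When $h\ne0$, neither mass nor energy is conserved in general.

### Known results

Ran and Sun [RS] assume $(1+|\tau|+|\xi|)^{1/2}(1+|\tau|+\xi^2)^{s/2}\hat h\in L^2$. For $0\le s\le1$ they prove local well-posedness in $H^s$ when
$$
p\le4\ \ (s<\tfrac12),\qquad p\le2+\tfrac1{1-s}\ \ (\tfrac12\le s<1),\qquad p<\infty\ \ (s=1).
$$
They prove global well-posedness only for $s=1$ and $h\in H^1_tL^2_x\cap L^2_tH^2_x$, when $\lambda<0$ and $p\geq 3$, or $\lambda>0$ and $p=3$. I know of no later improvement on the strip.

For related domains see [BSZ, RSZ, Au]. The strongest results I know on the half-plane are due to Fan, Li and Liu [FLL], who use the boundary spaces natural to that domain. They obtain local well-posedness for strictly subcritical powers. Below $H^1$, they obtain global well-posedness for $p<3$ if $s=0$ and for $p\le3$ if $0<s<1$. The case $(s,p)=(0,3)$ is excluded there. On none of these domains do I know a large-data global result below $H^1$ with general nonzero Dirichlet data for any $p>3$.

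### New results

Let $A=-\Delta$ with Dirichlet conditions, and $H^s_D=D(A^{s/2})\subset H^s(\Omega)$. Let $P$ be the harmonic extension:
$$
\widehat{Ph}(\xi,y)=\frac{\hat h_1(\xi)\sinh(|\xi|(1-y))+\hat h_2(\xi)\sinh(|\xi|y)}{\sinh|\xi|}.
$$
It maps $H^r(\mathbb R)$ to $H^{r+1/2}(\Omega)$ for $r\ge0$.

Set $\mathcal D^0=L^2(\Omega)\times H^{1/2}(\mathbb R^2_{t,x})$. For $0<s\le1$, let $\mathcal D^s$ be the space of pairs $(\varphi,h)$ with finite norm
$$
\|\varphi-Ph(0)\|_{H^s_D}+\|h\|_{H^{(s+1)/2}(\mathbb R^2)}.
$$
This means $\varphi\in H^s$ and $h\in H^{(s+1)/2}$, with the usual compatibility condition: none for $s<\frac12$, the Lions–Magenes condition for $s=\frac12$, and $\varphi|_{\partial\Omega}=h(0)$ for $s>\frac12$. The boundary space contains that of [RS], strictly if $s>0$.

We use the standard weak formulation. A function $u\in C(I;L^2)$ *solves $\mathcal L(G,h)$* if
$$
iu_t-A(u-Ph)+G=0
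$$
as a distribution with values in $(H^2_D)'$. Put
$$
\beta=\max(2,\alpha),\qquad s_p=1-2/\beta.
$$
A *solution of (1.1)* on $[0,T]$ is a function $u\in C([0,T];L^2)\cap L^{2\beta}([0,T]\times\Omega)$ that solves $\mathcal L(F(u),h)$ and has $u(0)=\varphi$. Only $h|_{[0,T]}$ enters this definition, so the hypotheses on $h$ are needed only locally in time.

**Theorem 1.** *Let $0\le s\le1$ and $(p-2)(1-s)\le2$, that is, $s_p\le s\le1$. For every $(\varphi,h)\in\mathcal D^s$, problem (1.1) has a unique maximal solution on an interval $[0,T^*)$, and $u\in C([0,T^*);H^s(\Omega))$. The time $T^*$ does not depend on $s$.*

*For each $T<T^*$, the solution map is defined and continuous from a neighbourhood of the data in $\mathcal D^s$ into $C([0,T];H^s)$. If $(p-2)(1-s)<2$, then $T^*$ is bounded below in terms of the norm of the data.*

**Theorem 2.** *One has $T^*=\infty$ for all data in $\mathcal D^s$ in each of the following cases:*

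*(a) $\lambda\in\mathbb R$, $2<p\le3$ and $0\le s\le1$;*

*(b) $\lambda<0$, $3<p<\infty$ and $1-\dfrac{2}{3(p-2)}<s\le1$.*

The range in Theorem 1 is the full range predicted by scaling. Theorem 2 contains the global theorem of [RS], and at $s=1$ it needs only $h\in H^1$.

By continuous dependence, any limit of regular solutions with convergent data is our solution. This is the sense in which [RS] call well-posedness unconditional. If $s\ge\frac12$ and $(p-2)(1-s)\le1$, then $H^s\subset L^{2\beta}$, so uniqueness holds in all of $C([0,T];H^s)$.

The boundary exponent $(s+1)/2$ is optimal for the linear estimate (Remark 6). I do not claim that the threshold in (b) is optimal. I do not treat $s>1$, or global existence for focusing $p>3$.

### Methods

We measure regularity by differences in time, as in Pecher [Pe], and use Tao's device of frequency envelopes. Time differences respect the boundary condition, so $F(u)$ need not vanish on $\partial\Omega$.

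For (a), we estimate the mass after subtracting a linear wave, an idea also used in [FLL]. A logarithmic argument in the spirit of [BG] reaches the endpoint.

For (b), we adapt the $I$-method [CKSTT], replacing the spatial multiplier by a mollification in $(t,x)$. The resulting commutator is quadratic in the increments of $u$, as in [CET]. We control the boundary flux with the multiplier used in [RS], and close the argument by induction on the mollification scale.

## 2. Linear estimates

Write $\|\cdot\|_m$ for the $L^m(\Omega)$ norm, and $L^m_I=L^m(I\times\Omega)$. Set $U(t)=e^{-itA}$, $\Pi_L=1_{[0,L^2]}(A)$, and
$$
S(I)=C_b(I;L^2)\cap L^4_I,\qquad Y(I)=L^1(I;L^2)+L^{4/3}_I.
$$

Takaoka and Tzvetkov [TT] proved $\|e^{it\Delta}\psi\|_{L^4([0,1]\times\mathbb R\times\mathbb T)}\lesssim\|\psi\|_{L^2}$. Odd reflection, duality and the Christ–Kiselev lemma [CK] then give, for $t_0\in I$ and $|I|\le2$,
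$$
\Big\|U(t-t_0)\psi+i\int_{t_0}^tU(t-t')G(t')\,dt'\Big\|_{S(I)}\lesssim\|\psi\|_2+\|G\|_{Y(I)}. \tag{2.1}
$$
The function on the left is the unique solution of $\mathcal L(G,0)$ with value $\psi$ at $t_0$. We call it $\Phi G$ when $t_0=0$ and $\psi=0$.

By Sobolev embedding and duality, $A^{-1/4}$ maps $L^{4/3}$ to $L^2$. Hence
$$
A\phi=\phi_1+\phi_2\quad\Longrightarrow\quad\|A^{3/4}(1-\Pi_L)\phi\|_2\lesssim L^{-1/2}\|\phi_1\|_2+\|\phi_2\|_{4/3}. \tag{2.2}
$$

**Lemma 3 (lifting the boundary data).** *There are linear maps $h\mapsto Z$ and $h\mapsto f$, commuting with translations in $(t,x)$, such that $Z$ solves $\mathcal L(-f,h)$ on $\mathbb R$ and*
$$
\|Z\|_{S(\mathbb R)}+\|f\|_{L^2_{\mathbb R}}\lesssim\|h\|_{H^{1/2}}.
$$
*For every $N\ge2$ there is a splitting $Z=Z'+Z''$ with*
$$
\|Z'\|_{L^2([0,1];L^\infty)}\lesssim\sqrt{\log N}\,\|h\|_{H^{1/2}},\qquad\|Z''\|_{L^2_{\mathbb R}}\lesssim N^{-1/2}\|h\|_{H^{1/2}}. \tag{2.3}
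$$

*Proof.* By symmetry and density, assume $h_2=0$ and $h_1=\iint e^{i(x\xi-t\tau)}\hat h\,d\tau\,d\xi$ with $\hat h\in C_c^\infty$. Let $k=\sqrt{\xi^2-\tau}$ for $\tau\le\xi^2$, and $k=-i\sqrt{\tau-\xi^2}$ otherwise. Take a smooth $\chi$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. Define
$$
\hat Z=\chi(y)e^{-ky}\hat h,\qquad\hat f=(\chi''-2k\chi')e^{-ky}\hat h.
$$
Then $iZ_t+\Delta Z=f$ and $Z|_{\partial\Omega}=h$.

On the support of $\chi'$ we have $|ke^{-ky}|\lesssim1+|\tau|^{1/2}$, which bounds $f$. Since $|\hat Z|\lesssim|\hat h|$ and $H^{1/2}(\mathbb R^2)\subset L^2\cap L^4$, the function $Z$ is bounded in $L^2_{\mathbb R}\cap L^4_{\mathbb R}$. Integrating the mass identity from $-\infty$ gives
$$
\|Z(t)\|_2^2\le2\|f\|_{L^2_{\mathbb R}}\|Z\|_{L^2_{\mathbb R}}+2\|Z_y|_{y=0}\|_{L^2_tH^{-1/2}_x}\|h\|_{L^2_tH^{1/2}_x}.
$$
This is $\lesssim\|h\|_{H^{1/2}}^2$, because $|k|\le|\xi|+|\tau|^{1/2}$.

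Let $Z'$ be the part of $Z$ with $|\xi|\le N$. The bound on $Z''$ is immediate. For $Z'$, we claim that for each $\xi$,
$$
\Big\|\sup_{y>0}\Big|\int e^{-it\tau-ky}\hat h\,d\tau\Big|\Big\|_{L^2_t(0,1)}\lesssim\big\|(1+(\tau-\xi^2)_+^{1/4})\hat h\big\|_{L^2_\tau}.
$$
On $\tau<\xi^2$, put $\mu=\xi^2-\tau$. By subordination, $e^{-y\sqrt\mu}$ is an average of the functions $e^{-r\mu}$, $r>0$. So the $L^2$ bound for the Poisson maximal function applies.

On $\tau>\xi^2$, put $\tau=\xi^2+\eta^2$. Up to a phase, the integral becomes
$$
\int_0^\infty e^{i(y\eta-t\eta^2)}\,2\eta\,\hat h(\xi^2+\eta^2,\xi)\,d\eta.
$$
The one-dimensional Strichartz estimate $L^2\to L^4_tL^\infty_y$ completes the proof of the claim.

Now integrate over $|\xi|\le N$ and apply Cauchy–Schwarz. We have $\int_{|\xi|\le N}\langle\xi\rangle^{-1}d\xi\lesssim\log N$ and $\langle\xi\rangle(1+(\tau-\xi^2)_+^{1/2})\lesssim1+|\xi|+|\tau|$, so (2.3) follows. ∎

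If $u$ solves $\mathcal L(G,h)$, then $u-Z$ solves $\mathcal L(G+f,0)$. Thus, for $t_0\in I$ and $|I|\le2$,
$$
\|u\|_{S(I)}\lesssim\|u(t_0)\|_2+\|h\|_{H^{1/2}}+\|G\|_{Y(I)}. \tag{2.4}
$$

In the rest of this section, $0<s\le1$ and $0<T\le1$. Let $\delta_j=2^{-j}$ and $D_ju(t)=u(t)-u(t-\delta_j)$. For $E\in\{S,Y\}$ define
$$
c_0^E(u)=\|u\|_{E([-1,T])},\qquad c_j^E(u)=2^{js/2}\|D_ju\|_{E([\delta_j-1,T])}\quad(j\ge1),
$$
and let $\|u\|_{E^s_T}$ be the $\ell^2$ norm of this sequence.

We use the standard embeddings
$$
H^{(s+1)/2}(\mathbb R^2)\subset C_b(\mathbb R;H^{s/2}_x)\cap B^{s/2}_{\infty,2}(\mathbb R;L^2_x). \tag{2.5}
$$
Since $P$ maps $L^2(\mathbb R)$ into $L^2\cap L^4(\Omega)$, they give
$$
\|Ph\|_{C_b(\mathbb R;H^{(s+1)/2}(\Omega))}+\|Ph\|_{S^s_T}\lesssim\|h\|_{H^{(s+1)/2}}. \tag{2.6}
$$

**Lemma 4 (time regularity gives space regularity).** *Let $u$ solve $\mathcal L(G,h)$ on $[-1,T]$. If $4\le m<\infty$ and $m(1-s)\le4$, then, uniformly in $T$,*
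$$
\|u-Ph\|_{C([0,T];H^s_D)}+\|u\|_{L^m_{[0,T]}}\lesssim\|u\|_{S^s_T}+\|G\|_{Y^s_T}+\|h\|_{H^{(s+1)/2}}.
$$

*Proof.* Put $v=u-Ph$ and $M_\delta v(t)=\delta^{-1}\int_{t-\delta}^tv$. Averaging the equation gives
$$
AM_\delta v(t)=i\delta^{-1}(u(t)-u(t-\delta))+M_\delta G(t).
$$
By (2.2) with $L=\delta^{-1/2}$ and Hölder's inequality in time,
$$
\|A^{3/4}M_\delta v(t)\|_2\lesssim\delta^{-3/4}(\|v\|_S+\|u\|_S+\|G\|_Y), \tag{2.7}
$$
with the norms taken on $[t-\delta,t]$.

On $[0,T]$, write $v=\sum_{j\ge0}v_j$, where
$$
v_0=M_1v,\qquad v_j=(M_{\delta_j}-M_{2\delta_j})v=\tfrac12M_{\delta_j}D_jv.
$$
Let $c_j=c^S_j(u)+c^S_j(Ph)+c^Y_j(G)$. Apply (2.7) to $u$ and to each $D_ju$, and use $\|\phi\|_\infty\lesssim\|\phi\|_2^{1/3}\|\phi\|_{H^{3/2}}^{2/3}$. We obtain
$$
\|v_j\|_S+2^{-3j/4}\|v_j\|_{L^\infty H^{3/2}_D}+2^{-j/2}\|v_j\|_{L^\infty_{[0,T]}}\lesssim2^{-js/2}c_j.
$$

We now use the $J$-method of real interpolation [BL]. Since $(L^2,H^{3/2}_D)_{2s/3,2}=H^s_D$, the series converges in $C([0,T];H^s_D)$, with norm $\lesssim\|c\|_{\ell^2}$. For $m>4$, put $\theta=1-4/m\le s$. Then $(L^4,L^\infty)_{\theta,2}=L^{m,2}\subset L^m$ gives $\|v\|_{L^m_{[0,T]}}\lesssim\|c\|_{\ell^2}$. The case $m=4$ is trivial. Finally, use (2.6) and $H^{(s+1)/2}(\Omega)\subset L^m$. ∎

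To handle the initial time we need the inequality
$$
\|G\|_{Y([0,\delta_j])}\le2^{-3/4}\|G\|_{Y([0,2\delta_j])}+\|D_jG\|_{Y([\delta_j,2\delta_j])}. \tag{2.8}
$$
To prove it, write $G(t)=\frac12(G(t)+G(t+\delta_j))-\frac12D_jG(t+\delta_j)$. The averaging map from $[0,2\delta_j]$ to $[0,\delta_j]$ has norm at most $2^{-1}$ on $L^1L^2$ and at most $2^{-3/4}$ on $L^{4/3}$.

Since $s/2<3/4$, iterating (2.8) shows that multiplication by $1_{t>0}$ is bounded on $Y^s_1$. Also, if $G=0$ for $t<0$, then $D_j\Phi G=\Phi D_jG$. So (2.1) and Lemma 4 give, for such $G$,
$$
\|\Phi G\|_{S^s_T}+\|\Phi G\|_{C([0,T];H^s_D)}+\|\Phi G\|_{L^m_{[0,T]}}\lesssim\|G\|_{Y^s_T}. \tag{2.9}
$$

On $[-1,1]$ define
$$
\ell=Z+U(t)(\varphi-Z(0))+\Phi(1_{t>0}f).
$$
On $[0,1]$, this is the solution of $\mathcal L(0,h)$ with $\ell(0)=\varphi$.

**Lemma 5.** *With $m$ as in Lemma 4,*
$$
\|\ell\|_{S^s_1}+\|\ell-Ph\|_{C([0,1];H^s_D)}+\|\ell\|_{L^m_{[0,1]}}+\|Z-Ph\|_{C([0,1];H^s_D)}\lesssim\|(\varphi,h)\|_{\mathcal D^s}.
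$$

*Proof.* We have $\sum_j2^{js}\min(1,\delta_j|\tau|)^2\lesssim\langle\tau\rangle^s$. Lemma 3, applied to $h$ and to each $D_jh$, therefore gives $\|Z\|_{S^s_1}+\|f\|_{Y^s_1}\lesssim\|h\|_{H^{(s+1)/2}}$. Lemma 4 then gives the required bounds for $Z$.

In particular $\psi=\varphi-Z(0)\in H^s_D$. The same sum, the spectral theorem and (2.1) give $\|U\psi\|_{S^s_1}\lesssim\|\psi\|_{H^s_D}$, so Lemma 4 applies to $U\psi$. The last term of $\ell$ is covered by (2.9). ∎

**Remark 6.** Resonant forcing, as in [BSZ, RS], shows that $(s+1)/2$ cannot be lowered. Take $\varphi=0$, $h_2=0$ and $h_1=\theta(t)e^{it(\partial_x^2-\pi^2n^2)}\psi$. Here $\theta\in C_c^\infty(0,T)$ has integral $1$, and $\psi\neq0$ is a Schwartz function. Then $\|h\|_{H^\sigma}\lesssim n^{2\sigma}$ for $\sigma\ge0$. The coefficient $\ell_n=\int_0^1\ell\sin(n\pi y)\,dy$ satisfies
$$
(i\partial_t+\partial_x^2-\pi^2n^2)\ell_n=-n\pi h_1.
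$$
Hence $\|\ell_n(T)\|_{L^2}=n\pi\|\psi\|_{L^2}$ and $\|\ell(T)\|_{H^s_D}\gtrsim n^{1+s}$.

## 3. Proof of Theorem 1

Let $[u]_I$ denote the norm of $|u|^\alpha$ in $L^1(I;L^\infty)+L^2_I$. Hölder's inequality and $|u|^\alpha\le1+|u|^\beta$ give
$$
\|F(u)-F(\tilde u)\|_{Y(I)}\lesssim([u]_I+[\tilde u]_I)\|u-\tilde u\|_{S(I)},\qquad[u]_I\le|I|+\|u\|^\beta_{L^{2\beta}_I}. \tag{3.1}
$$
By (2.4), there is $\eta_0>0$ with the following property. If $u,\tilde u$ are solutions on $I\ni t_0$, with $|I|\le1$ and $[u]_I,[\tilde u]_I\le\eta_0$, then
$$
\|u-\tilde u\|_{S(I)}\lesssim\|u(t_0)-\tilde u(t_0)\|_2+\|h-\tilde h\|_{H^{1/2}}. \tag{3.2}
$$
Subdividing the time interval proves uniqueness.

**Existence.** Suppose first that $s>0$. The hypothesis $s\ge s_p$ says exactly that $m=2\beta$ is allowed in Lemma 4. With $c_i^S(\ell)$ computed on $[-1,1]$, set
$$
e_j=\sum_{i\le j}2^{-(j-i)/8}c_i^S(\ell).
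$$
By Lemma 5, the map from the data to $e$ is Lipschitz from $\mathcal D^s$ to $\ell^2$. By (2.8) and (3.1), $2^{js/2}\|F(\ell)\|_{Y([0,\delta_j])}\lesssim[\ell]_{[0,1]}e_j$. So for $T=2^{-J}$,
$$
\gamma^2:=\sum_{j\ge0}2^{js}\|F(\ell)\|^2_{Y([0,\min(\delta_j,T)])}\lesssim[\ell]_{[0,1]}^2\sum_{j\ge J}e_j^2,
$$
which tends to $0$ as $T\to0$.

We look for $u=\ell+w$ with $w$ in the set
$$
\mathcal B=\{w:\ w=0\text{ for }t\le0,\ \ \|w\|_{S^s_T}+\|w\|_{L^{2\beta}_{[0,T]}}\le r\}.
$$
By Fatou's lemma, $\mathcal B$ is complete in the metric of $S([0,T])$. For $w\in\mathcal B$ put
$$
G=1_{t>0}F(\ell+w),\qquad\eta=T+\|\ell\|^\beta_{L^{2\beta}_{[0,T]}}+r^\beta.
$$
For $t\ge\delta_j$, estimate $D_jG$ by (3.1). For $0\le t\le\delta_j$ we have $D_jG=G$ and $D_jw=w$, and we compare $G$ with $F(\ell)$. Summing in $j$ gives
$$
\|G\|_{Y^s_T}\lesssim\eta(r+\|e\|_{\ell^2})+\gamma.
$$
Choose first $r$ and then $T$ small. Since $\beta>1$, (2.9) shows that $w\mapsto\Phi G$ preserves $\mathcal B$. By (2.1) and (3.1) it is a contraction. We may also arrange that $[u]_{[0,T]}\le\eta_0$.

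If $s=0$, then $\beta=2$. The same argument works with $S,Y$ in place of $S^s_T,Y^s_T$, using $\|G\|_Y\lesssim\eta(r+\|\ell\|_S)$.

The choice of $T$ involves only the size of the data, the tail of $e$, and $\|\ell\|_{L^{2\beta}_{[0,T]}}$. Hence one $T$ works on a neighbourhood of any compact subset of $\mathcal D^s$.

**The subcritical lifespan.** If $s>s_p$, run the argument at regularity $s_p$. When $s_p>0$, the corresponding $e_j$ decay geometrically. Interpolation between $L^2$ and some $L^m$ with $m>2\beta$ gives $\|\ell\|_{L^{2\beta}_{[0,T]}}\lesssim T^c$ with $c>0$. Both bounds depend only on the $\mathcal D^s$ norm, and hence so does $T$.

If $s=0$ and $\alpha<2$, the same conclusion follows from $[u]_I\le K^\alpha|I|+K^{\alpha-2}\|u\|_{L^4_I}^2$, valid for all $K>0$.

**Persistence of regularity.** Let $s>0$. Let $u$ be any solution on $[0,T]$, $T=2^{-J}$, with data in $\mathcal D^s$ and $[u]_{[0,T]}\le\eta_0$. Then $u=\ell+\Phi G$ with $G=1_{t>0}F(u)$.

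For $j>J$, put $a_j=\|G\|_{Y([0,\delta_j])}$ and $b_j=\|D_jG\|_{Y([\delta_j,T])}$. By (3.1), (2.1) and (2.8),
$$
b_j\le C\eta_0\big(2^{-js/2}c_j^S(\ell)+a_j+b_j\big),\qquad a_j\le2^{-3/4}a_{j-1}+b_j.
$$
If $\eta_0$ was chosen small enough, it follows that
$$
a_j\le2^{-5/8}a_{j-1}+2^{-js/2}c^S_j(\ell).
$$
Also $a_J:=\|G\|_{Y([0,T])}\lesssim c^S_0(\ell)$. Iterating, we obtain
$$
c_j^Y(G)\le C_Te_j\qquad(j\ge0). \tag{3.3}
$$
By (2.9) and Lemma 5,
$$
u-Ph\in C([0,T];H^s_D),\qquad u\in L^m_{[0,T]}\quad\text{for }4\le m<\infty,\ m(1-s)\le4. \tag{3.4}
$$
Repeating the argument proves (3.4) on every compact interval of existence. Thus $u\in C([0,T^*);H^s)$, and $T^*$ does not depend on $s$. Moreover $t\mapsto(u(t),h(t+\cdot))$ is continuous into $\mathcal D^s$.

**Continuous dependence.** For $T<T^*$, the image of $[0,T]$ under this curve is compact. So it suffices to treat one short interval given by the existence proof, and then iterate.

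Take a convergent sequence of data. By (3.2), $u_n\to u$ in $S$, which settles the case $s=0$. For $s>0$, (3.1) gives $c_j^Y(G_n-G)\to0$ for each $j$. By (3.3) and the convergence of the envelopes in $\ell^2$, the tails of these sequences are uniformly small. So $G_n\to G$ in $Y^s_T$. Now (2.9), (2.6) and Lemma 5 give $u_n\to u$ in $C_tH^s$. ∎

We also record the continuation criterion
$$
T^*<\infty\quad\Longrightarrow\quad\|u\|_{L^{2\beta}_{[0,T^*)}}=\infty. \tag{3.5}
$$
Indeed, suppose this norm is finite. Then (3.1), and (3.2) with $\tilde u=0$, give $F(u)\in Y([0,T^*])$. So $u$ extends to a solution on $[0,T^*]$. By persistence of regularity it can be restarted at $T^*$, a contradiction.

## 4. Proof of Theorem 2(a)

Here $\alpha\le1$ and $\beta=2$, and it suffices to treat $s=0$. Suppose $T^*<\infty$. By restarting at a later time, we may assume $T^*\le1$. Fix $T<T^*$ and put
$$
Q=2+\sup_{[0,T]}\|u(t)\|_2.
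$$
Constants below may depend on the data, but not on $T$.

Since $|u|^\alpha\le1+|u|$, we have $[u]_I\le|I|+|I|^{1/2}Q$. So $[0,T]$ splits into $O(Q^2)$ intervals with $[u]_I\le\eta_0$. On each of them, (3.2) with $\tilde u=0$ gives $\|u\|_{L^4_I}\lesssim Q$. Hence
$$
\|u\|_{L^4_{[0,T]}}^2\lesssim Q^3. \tag{4.1}
$$

The function $v=u-Z$ solves $\mathcal L(F(u)+f,0)$. Therefore
$$
\|v(t)\|_2^2=\|v(0)\|_2^2-2\operatorname{Im}\int_0^t\!\!\int_\Omega(F(u)+f)\bar v.
$$
This identity holds for regular data and forcing, and extends to our setting by (2.1).

We have $\operatorname{Im}(F(u)\bar v)=-\operatorname{Im}(F(u)\bar Z)$ and $|F(u)|\lesssim|u|+|u|^2$. With the splitting of Lemma 3, we get
$$
\|u(t)\|_2^2\le C+C\|u\|^2_{L^4_{[0,T]}}\|Z''\|_{L^2_{\mathbb R}}+C\int_0^t(1+\|Z'(t')\|_\infty)\|u(t')\|_2^2\,dt'.
$$
Take $N=Q^6$. By (2.3) and (4.1), the middle term is bounded by a constant. Gronwall's inequality and (2.3) give
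$$
Q^2\le C\exp\big(C\sqrt{\log Q}\big).
$$
So $Q$ is bounded independently of $T$. Then (4.1) contradicts (3.5). ∎

## 5. Proof of Theorem 2(b)

Multiplying $u$ by a constant, assume $\lambda=-1$. Since $T^*$ does not depend on $s$, we may assume $s<1$. Put $\varepsilon=1-s$, so that
$$
\alpha>1,\qquad0<\alpha\varepsilon<\tfrac23.
$$
Suppose $T^*<\infty$; as before, we may assume $T^*\le1$. Fix $T\in[T^*/2,T^*)$ and put $v=u-Ph$. Consider the statement
$$
\mathbf H(K,N):\qquad\|A^{1/2}\Pi_Lv(t)\|_2\le KL^\varepsilon\quad\text{for all }L\ge N,\ t\in[0,T].
$$

**Proposition 7.** *There is a constant $K_0$, and for each $K$ a number $N_*(K)$, both independent of $T$, such that*
$$
\mathbf H(K,N)\ \text{ and }\ N\ge N_*(K)\quad\Longrightarrow\quad\mathbf H(K_0,N).
$$

**The proposition implies the theorem.** Let $N_1=N_*(2K_0)$. By (3.4), $\mathbf H(K,1)$ holds for some $K$ depending on $T$. So $\mathbf H(K_0,2^kN_1)$ holds for some large $k$.

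Clearly $\mathbf H(K_0,2N)$ implies $\mathbf H(2K_0,N)$. For $N\ge N_1$, the proposition improves this to $\mathbf H(K_0,N)$. After $k$ steps we reach $\mathbf H(K_0,N_1)$, whose constants do not depend on $T$.

It follows that $(u(t),h(t+\cdot))$ is bounded in $\mathcal D^{s'}$ on $[0,T^*)$ for every $s'\in(s_p,s)$. The lifespan bound in Theorem 1 then extends $u$ past $T^*$, a contradiction.

### Proof of Proposition 7

It suffices to prove the improved bound at $L=N$, because the hypothesis persists when $N$ increases. Put $\delta=N^{-2}$ and $I_0=[0,T-\delta]$. Throughout, $N$ is large in terms of $K$, and $\delta\le T^*/4$.

Constants in $\lesssim$ and $O(\cdot)$ may depend on the data and on $u|_{[0,T^*/2]}$, but **not on $K$, $N$ or $T$**. We write $X\lessapprox X'$ for $X\le C(K)(\log N)^CX'$, again with constants independent of $T$.

**Step 1. Splitting the solution.** For $L\ge N$, the hypothesis gives $\|(\Pi_{2L}-\Pi_L)v\|_2\lesssim KL^{\varepsilon-1}$. Cauchy–Schwarz in frequency and interpolation give, for $m\geq 2$,
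$$
\|\Pi_N\phi\|_\infty\lesssim\sqrt{\log N}\,\|A^{1/2}\Pi_N\phi\|_2,\qquad\|\Pi_L\phi\|_m\lesssim L^{1-2/m}\|\phi\|_2.
$$
Split $v$ using $\Pi_N$. The function $Ph(t)$ is bounded in $H^s$; extend it to $\mathbb R^2$ and split it at frequency $N$ as well. Since $3\alpha<2/\varepsilon$, summing over dyadic $L$ gives $u=u^\flat+u^\sharp$ with, uniformly in $t$,
$$
\|u^\flat\|_2+\|u^\flat\|_\infty\lessapprox N^\varepsilon,\qquad\|u^\sharp\|_m\lessapprox N^{\varepsilon-2/m}\quad(2\le m\le3\alpha). \tag{5.1}
$$
The exponents $2\alpha$, $\frac83$, $\frac43(\alpha+1)$ and $p$, used below, all lie in $[2,3\alpha]$.

Write $F(u)=F_1+F_2$ with $|F_1|\lesssim|u^\flat|^{\alpha+1}$ and $|F_2|\lesssim|u^\sharp|^{\alpha+1}$. Then $\|F_1\|_2\lessapprox N^{(\alpha+1)\varepsilon}$ and $\|F_2\|_{4/3}\lessapprox N^{(\alpha+1)\varepsilon-3/2}$. So for large $N$,
$$
\|F_1(t)\|_2\le N^{1+\varepsilon},\qquad\|F_2(t)\|_{4/3}\le N^{1/2+\varepsilon}. \tag{5.2}
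$$

**Step 2. Evolution over time $\delta$.** For $a=(\sigma,b)\in[0,\delta]^2$, write $u^a(t,x,y)=u(t+\sigma,x+b,y)$, and similarly for other functions. By Plancherel's theorem and (2.5),
$$
\|h^a-h\|_{H^{1/2}}+\|h^a-h\|_{L^\infty_tL^2_x}\lesssim\delta^{s/2}=N^{\varepsilon-1}. \tag{5.3}
$$
We claim that
$$
\|v(t+\sigma)-U(\sigma)v(t)\|_2\lesssim N^{\varepsilon-1}\qquad(t\in I_0,\ 0\le\sigma\le\delta). \tag{5.4}
$$

Write $v=(u-Z)+\zeta$ with $\zeta=Z-Ph$. For $u-Z$, use (2.1) and the bound $\|F(u)+f\|_{Y([t,t+\delta])}\lesssim N^{\varepsilon-1}$, which follows from (5.2) and $f\in L^2_{\mathbb R}$.

For $\zeta$, Lemma 3 and (5.3) give $\|\zeta(t+\sigma)-\zeta(t)\|_2\lesssim\delta^{s/2}$. By Lemma 5, $\zeta$ is bounded in $H^s_D$, so $\|(U(\sigma)-1)\zeta(t)\|_2\lesssim\delta^{s/2}$ as well. This proves (5.4).

**Step 3. Increments.** Put $d_a=u^a-u$ on $I_0$. Let $\omega=\xi^2+\pi^2n^2$ be the symbol of $A$, and let $W_a$ be the multiplier with symbol $e^{i(b\xi-\sigma\omega)}$. By (5.3) and (5.4),
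$$
v^a=W_av+O_{L^2}(N^{\varepsilon-1}),\qquad d_a=(W_a-1)v+O_{L^2}(N^{\varepsilon-1}). \tag{5.5}
$$
The symbol of $W_a-1$ is $O(\min(1,\sqrt\omega/N))$. Hence
$$
\|d_a(t)\|_2\lessapprox N^{\varepsilon-1},\qquad\|d_a(0)\|_2\lesssim N^{\varepsilon-1}. \tag{5.6}
$$
The second bound uses only $v(0)\in H^s_D$.

By (5.1) and (5.6), the increment of $u^\flat$ is $\lessapprox N^{\varepsilon-1}$ in $L^2$ and $\lessapprox N^\varepsilon$ in $L^\infty$. Interpolating, and adding the increment of $u^\sharp$, we get
$$
\|d_a(t)\|_m\lessapprox N^{\varepsilon-2/m}\qquad(2\le m\le3\alpha). \tag{5.7}
$$

By (5.1), $[u]_I+[u^a]_I\lessapprox|I|N^{\alpha\varepsilon}+N^{\alpha\varepsilon-1}$ for $I\subset I_0$. So $I_0$ splits into $\lessapprox N^{\alpha\varepsilon}$ intervals on which (3.2) applies to the two solutions $u$ and $u^a$. On each of them, (5.3) and (5.6) give $\|d_a\|_{L^4_I}\lessapprox N^{\varepsilon-1}$. Summing fourth powers,
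$$
\|d_a\|_{L^4_{I_0}}^2\lessapprox N^{\alpha\varepsilon/2+2\varepsilon-2}. \tag{5.8}
$$

**Step 4. The mollified equation.** Fix $0\le\rho\in C_c^\infty((0,1)^2)$ with integral $1$, and let $\rho_\delta=\delta^{-2}\rho(\cdot/\delta)$. Put
$$
q=\int u^a\rho_\delta(a)\,da,\qquad g=\int h^a\rho_\delta(a)\,da,\qquad w=q-Pg.
$$
Then
$$
Aw=iq_t+\int F(u^a)\rho_\delta(a)\,da. \tag{5.9}
$$
By (3.4) with $m=2\alpha+2$, we have $F(u)\in L^2_{[0,T]}$. Thus (5.9) and its time derivatives show that $q\in C^\infty(I_0;H^2(\Omega))$. This justifies the integrations by parts below.

Since $h\in H^{1-\varepsilon/2}(\mathbb R^2)\subset L^p$, we have
$$
\|g\|_{L^2\cap L^p(\mathbb R^2)}\lesssim1,\qquad\|g\|_{H^1(\mathbb R^2)}+\|Pg\|_{L^\infty_tH^1}+\|Pg\|_{L^2_tH^{3/2}}\lesssim N^\varepsilon. \tag{5.10}
$$

The function $q$ has boundary values $g$ and satisfies
$$
iq_t+\Delta q-|q|^\alpha q=R,\qquad R=F(q)-\int F(u^a)\rho_\delta(a)\,da. \tag{5.11}
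$$
Expand $F(q)$ and $F(u^a)$ to first order about $u$. The linear terms cancel, because $q-u=\int d_a\rho_\delta$. Also $q_t=-\int d_a\,\partial_\sigma\rho_\delta$. Let $\operatorname{Av}$ denote the average over $a\in[0,\delta]^2$. Since $\alpha>1$, Taylor's formula and Jensen's inequality give
$$
|R|\lesssim\operatorname{Av}\big[(|u|+|d_a|)^{\alpha-1}|d_a|^2\big],\qquad|q_t|\lesssim N^2\operatorname{Av}|d_a|. \tag{5.12}
$$

By (5.1), (5.7) and Hölder's inequality, uniformly in $t,a,a'$,
$$
\big\|(|u|+|d_a|)^{\alpha-1}d_{a'}\big\|_2\lessapprox N^{\alpha\varepsilon-1},\qquad\|R\|_{4/3}\lessapprox N^{(\alpha+1)\varepsilon-3/2}. \tag{5.13}
$$
For the terms containing $u^\flat$, we put $u^\flat$ in $L^\infty$ and the increments in $L^2$ or $L^{8/3}$, respectively. For the other terms, we put all factors in $L^{2\alpha}$ or $L^{4(\alpha+1)/3}$, respectively.

Combining (5.8), (5.12) and (5.13) gives the main error estimate:
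$$
\int_{I_0}\!\int_\Omega|R||q_t|\lessapprox N^2\cdot N^{\alpha\varepsilon/2+2\varepsilon-2}\cdot N^{\alpha\varepsilon-1}=N^{2\varepsilon}N^{\frac32\alpha\varepsilon-1}. \tag{5.14}
$$
Since $\alpha\varepsilon<\frac23$, the integral is at most $N^{2\varepsilon}$ for large $N$.

**Step 5. Energy and boundary flux.** Set
$$
\mathcal E(t)=\tfrac12\|\nabla q\|_2^2+\tfrac1p\|q\|_p^p,\qquad\Theta=N^{2\varepsilon}+\sup_{I_0}\mathcal E,\qquad B^2=\int_{I_0}\!\int_{\partial\Omega}|\partial_\nu q|^2.
$$
Poincaré's inequality for $w$ and (5.10) give $\|q(t)\|_{H^1}+\|w(t)\|_{H^1}\lesssim\Theta^{1/2}$. By (2.2), (5.2) and (5.9),
$$
\|A^{3/4}(1-\Pi_N)w(t)\|_2\lesssim N^{-1/2}\|q_t(t)\|_2+N^{1/2+\varepsilon}. \tag{5.15}
$$
We draw two consequences.

First, (5.6) and (5.12) give $\|q_t(0)\|_2\lesssim N^{1+\varepsilon}$. Also $w(0)$ is bounded in $H^s_D$, and $q(0)$ is bounded in $H^s\subset L^p$, since both are averages over times in $[0,T^*/2]$. Treating $\Pi_Nw(0)$ and $(1-\Pi_N)w(0)$ separately gives $\|w(0)\|_{H^1}\lesssim N^\varepsilon$. With (5.10),
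$$
\mathcal E(0)\lesssim N^{2\varepsilon}. \tag{5.16}
$$

Second, $\|q_t(t)\|_2\lessapprox N^{1+\varepsilon}$ on $I_0$. So (5.10) and (5.15) give $\|q\|_{L^2(I_0;H^{3/2})}\lessapprox N^{1/2}\Theta^{1/2}$. Using $H^{3/2}\subset W^{1,4}$, (5.13) and $N^\varepsilon\le\Theta^{1/2}$, we obtain
$$
\int_{I_0}\!\int_\Omega|R|(|q_y|+|q|)\lessapprox N^{\alpha\varepsilon-1}\Theta. \tag{5.17}
$$
For large $N$ this integral is at most $\Theta$.

Now multiply (5.11) by $(2y-1)\bar q_y+\bar q$, integrate over $\Omega$, and take twice the real part. With $\mathcal M=\operatorname{Re}\int_\Omega i(2y-1)q\bar q_y$, integration by parts gives
$$
\begin{aligned}
\int_{\partial\Omega}|\partial_\nu q|^2={}&-\mathcal M'+4\|q_y\|_2^2+\tfrac{2\alpha}p\|q\|_p^p+2\operatorname{Re}\int_\Omega R\big((2y-1)\bar q_y+\bar q\big)\\
&+\int_{\partial\Omega}\Big(|g_x|^2+\tfrac2p|g|^p+\operatorname{Re}(ig\bar g_t)-2\operatorname{Re}(\bar g\,\partial_\nu q)\Big).
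\end{aligned}
$$
Integrate over $I_0$, and use $|\mathcal M|\lesssim\Theta$, (5.10) and (5.17). This gives $B^2\lesssim\Theta+B$, and hence $B\lesssim\Theta^{1/2}$.

The energy identity for (5.11) is
$$
\mathcal E'=\operatorname{Re}\int_{\partial\Omega}\partial_\nu q\,\bar g_t-\operatorname{Re}\int_\Omega R\,\bar q_t.
$$
By (5.10), (5.14) and (5.16), it gives
$$
\Theta\lesssim N^{2\varepsilon}+N^\varepsilon B\lesssim N^{2\varepsilon}+N^\varepsilon\Theta^{1/2}.
$$
Therefore $\Theta\lesssim N^{2\varepsilon}$, with a constant independent of $K$.

**Step 6. Recovering $v$.** By (5.5), for $t\in I_0$,
$$
w(t)=Wv(t)+O_{L^2}(N^{\varepsilon-1}),\qquad W=\int W_a\rho_\delta(a)\,da.
$$
If $\omega\le N^2$, then $|b\xi-\sigma\omega|\le1+N^{-1}\le\frac32$. So on this set the symbol of $W$ has real part at least $\cos\frac32>0$. Consequently
$$
\|A^{1/2}\Pi_Nv(t)\|_2\lesssim\|w(t)\|_{H^1}+N\cdot N^{\varepsilon-1}\lesssim N^\varepsilon\qquad(t\in I_0).
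$$
Estimate (5.4) extends this bound to $[T-\delta,T]$. Its constant is independent of $K$, $N$ and $T$, and we take it as $K_0$. This proves Proposition 7, and with it Theorem 2(b). ∎
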